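\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\title{Constraining Vertex Corrections\\ in the Presence of Arbitrary Oblique Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We show how corrections to the $Zf\bar f$ vertices can be extracted from
$e^+e^-\to f\bar f$ cross sections, on or off the $Z$--pole, with no assumption
about the $\gamma$--$Z$ propagator. For $s$--channel exchange we derive exact sum
rules, obtain the heavy quark couplings in closed form from two data samples, and
find all the propagator--independent constraints that one sample can supply.

\section{Limitations of the $Z$--pole Analysis}

A model that alters the $Zf\bar f$ vertices will usually alter the gauge boson
self--energies as well, often through a sector about which little is known. It is
therefore useful to have tests of the vertices that do not depend on these oblique
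corrections \cite{STU}. Takeuchi, Lebedev, and Loinaz \cite{TLL}, following
Ref.~\cite{TGR}, obtained such tests from ratios of $Z$--pole observables. One ratio
is spent on $s_W^2=\sin^2\theta_W$, and any departure of the others from the Standard
Model (SM) is attributed to the vertices. Combinations designed for the same purpose
go back to Refs.~\cite{CL,BDV}. However, the oblique corrections drop out of this
procedure only if (1) the amplitude is proportional to a product of two real
couplings, (2) photon exchange and initial state radiation have been removed from the
data with the correct line shape, and (3) data away from the pole are left unused.
In addition, (4) the procedure does not tell us whether it has found all the tests
there are.

Later analyses also restrict the propagator. The $Z$--peak subtracted approach
\cite{RV} separates universal from non--universal effects at any energy, but at one
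loop. The $S$--matrix approach \cite{LRR} assumes one resonance on a smooth
background. The effective theory analyses that now set the standard, for existing
data \cite{BPRS,EFS,BFG} and for a Tera--$Z$ factory \cite{GMSV}, assume a mass gap.
Light new physics, such as a kinetically mixed dark photon \cite{HPP}, need not respect
these restrictions, and the $Z$--pole analysis can then give a wrong answer. For
instance, let an oblique correction rotate the relative phase of the $\tau_L$ and
$\tau_R$ pole amplitudes by $\phi$. No leptonic rate or asymmetry changes. But the
$b_L$ amplitude is a fixed combination of these two, as we will see, and the factor
$(g_{bL})^2$ in its square becomes
\begin{equation}
\left(\tfrac12-\tfrac13 s_W^2\right)^2
-\tfrac43 s_W^2\left(\tfrac12-s_W^2\right)(1-\cos\phi).
\label{fake}
\end{equation}
The analysis would report $\delta g_{bL}\approx 0.1\,(1-\cos\phi)$ although no vertex
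has changed.

\section{Vertex Corrections at Any Energy}

It is well known that all oblique corrections to neutral currents can be collected
into one $2\times2$ propagator matrix $\Delta(s)$ \cite{KL}. Our starting point is that
every cross section is then a {\it quadratic form} in the two charges of the final
fermion, with the same coefficients for every flavor. This remains true after any
smearing in energy. The coefficients can therefore be {\it eliminated} between flavors,
and $\Delta$ never has to be known.

We consider $e^+e^-\to f\bar f$ for a massless charged fermion $f\neq e$, proceeding by
one $s$--channel exchange, with any number of photons radiated from the beams. The
matrix $\Delta(s)$ is complex, symmetric, and otherwise arbitrary. It may contain
thresholds, and any number of extra vector bosons that couple through weak isospin and
hypercharge. The photon couples to the charge $Q_f$. The $Z$ couplings
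$g_{f\chi}=I_3-s_W^2Q_f+\delta g_{f\chi}$, $\chi=L,R$, are real and constant over the
energies used, and the vertex corrections $\delta g_{f\chi}$ need not be small. Box
diagrams are neglected, as in Ref.~\cite{TLL}. We return to the non--oblique
corrections of the SM in Section~\ref{sm}.

A common change $g\to\lambda g+\kappa Q$ can be absorbed into $\Delta$. The most one
can hope to determine is thus the set of invariants
\begin{equation}
t_{f\chi}={\rm sgn}(Q_f)\,\frac{g_{f\chi}+Q_f\,g_{\tau R}}{g_{\tau R}-g_{\tau L}},
\label{tdef}
\end{equation}
which are the quantities that the $Z$--pole analysis measures. By construction
$t_{\tau L}=1$ and $t_{\tau R}=0$. Without vertex corrections, $t_{fL}=1$ and
$t_{fR}=0$ for every flavor. We write $q_f=|Q_f|$, and $N_f$ for the number of colors.

\subsection{Sum Rules}

Up to a sign, $(t_{f\chi},q_f)$ is obtained from $(g_{f\chi},Q_f)$ by a linear map
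that does not depend on $f$ or $\chi$. The amplitude for a left--handed $f$ is therefore
\begin{equation}
{\cal M}=\pm\,(t_{fL}\,a+q_f\,b),
\end{equation}
where $a$ and $b$ contain the electron vertex, the radiation, and $\Delta$, but do not
depend on the flavor. For a right--handed $f$ we replace $t_{fL}$ by $t_{fR}$ and
exchange the momenta of $f$ and $\bar f$, since this exchange turns one chiral current
into the other.

A {\it sample} is defined by a real weight $w$, common to all flavors, which specifies
the beam spectrum, the polarization, and the cuts. Any weight is the sum of a part
that is even under the exchange of $f$ and $\bar f$ and a part that is odd, and we
treat the two separately. An even weight gives a total cross section $\sigma_f$. An odd
one gives, for example, $\sigma_f^{FB}=\sigma_fA_{FB}^f$. With the upper sign for even
weights,
\begin{equation}
\sigma_{fL}=N_f\,F(t_{fL},q_f),\qquad \sigma_{fR}=\pm N_f\,F(t_{fR},q_f),
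\end{equation}
\begin{equation}
F(t,q)=\int w\,|ta+qb|^2=t(t-q)\,A+tq\,D+q^2\,C.
\label{F}
\end{equation}
Here $A=\int w|a|^2$, $C=\int w|b|^2$, and $D=\int w\,(|a+b|^2-|b|^2)$. These three real
numbers carry all the dependence on the propagator.

For an even weight $C=\sigma_{\tau R}=\frac12(1+P_\tau)\sigma_\tau$, where $P_\tau$ is the
$\tau$ polarization. For an odd weight $C$ cancels in the sum over chiralities. We
accordingly define the measurable quantities
\begin{equation}
y_f=\sigma_f/N_f-2q_f^2\,\sigma_{\tau R}\quad\mbox{(even)},\qquad
y_f=\sigma_f^{FB}/N_f\quad\mbox{(odd)}.
\end{equation}
Equation (\ref{F}) gives $y_\tau=D$ and
\begin{equation}
y_f=U_f^\pm A+q_fT_f^\pm D,
\label{y}
\end{equation}
where
\[
U_f^\pm=t_{fL}(t_{fL}-q_f)\pm t_{fR}(t_{fR}-q_f),\qquad T_f^\pm=t_{fL}\pm t_{fR}.
\]
Eliminating $A$ between $b$ and $c$, we find
\begin{equation}
U_b^\pm\,y_c-U_c^\pm\,y_b=\left(q_cT_c^\pm U_b^\pm-q_bT_b^\pm U_c^\pm\right)y_\tau .
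\label{line}
\end{equation}
This relation involves only measured cross sections and vertex parameters.

Without vertex corrections $U_f^\pm=1-q_f$ and $T_f^\pm=1$, so that Eq.~(\ref{line})
reads $2y_c=y_b+y_\tau$, or
\begin{align}
3\sigma_\tau^{FB}-2\sigma_c^{FB}+\sigma_b^{FB}&=0, \label{odd}\\
3\sigma_\tau-2\sigma_c+\sigma_b&=\tfrac23(1+P_\tau)\,\sigma_\tau . \label{even}
\end{align}
{\it These sum rules hold at every energy, for every $\Delta(s)$, and to all orders in
initial state radiation.} They are also independent of the electron vertex. On the
pole, and to first order in the corrections, they reduce to relations of the kind
found in Refs.~\cite{TLL,TGR,CL,BDV}. We have not found the exact statement in the
literature.

Equation (\ref{odd}) even survives the exchange of a $B-L$ boson of any mass. The
reason is that ${\rm sgn}(Q_f)(B-L)=2q_f-1$, so the difference between the left-- and
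right--handed terms is still a polynomial of first degree in $q_f$, and
Eq.~(\ref{odd}) is its second difference.

There is also an inequality. For an even weight $w\geq0$, write
$ta+qb=t(a+b)+(q-t)b$. The triangle inequality then gives
\begin{equation}
\sqrt{\sigma_{f\chi}/N_f}\;\leq\;|t_{f\chi}|\sqrt{\sigma_{\tau L}}
+|q_f-t_{f\chi}|\sqrt{\sigma_{\tau R}}.
\label{tri}
\end{equation}
The same decomposition, with $t=1$ and $q=\frac13$, gives Eq.~(\ref{fake}).

\subsection{Determination of the Couplings}
\label{det}

Equation (\ref{line}) says that the points $(y_b/y_\tau,\,y_c/y_\tau)$ from different
samples lie on a straight line. Oblique corrections move the points along the line,
while vertex corrections move the line. The same device is used for isotope shifts in
the King plot \cite{King}. We now show that {\it two points on the line are enough to
recover the couplings}.

Suppose first that the beams are polarized, so that the chirality of $f$ can be read
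off from the angular distribution. For each chirality we then have
\begin{equation}
y_{f\chi}\equiv\sigma_{f\chi}/N_f-q_f^2\,\sigma_{\tau R}
=t_{f\chi}(t_{f\chi}-q_f)\,A+t_{f\chi}q_f\,D,\qquad y_{\tau L}=D.
\label{ychi}
\end{equation}
Take two samples whose vectors $(y_{bL},y_{\tau L})$ are linearly independent. This
condition is checked on the data. It implies that $t_{bL}(t_{bL}-q_b)\neq0$, and that
the two vectors $(A,D)$ are independent. The data then fix unique numbers $m$ and $n$
with $y_{cL}=m\,y_{bL}+n\,y_{\tau L}$ in both samples. Comparing the coefficients of $A$
and $D$ gives
\begin{equation}
t_{cL}\left(t_{cL}-\tfrac23\right)=m\,t_{bL}\left(t_{bL}-\tfrac13\right),\qquad
2t_{cL}-m\,t_{bL}=3n.
\label{mn}
\end{equation}
Eliminating $t_{cL}$ leaves $m(4-m)t_{bL}^2-6mn\,t_{bL}-n(9n-4)=0$. For $m\neq0,4$ the
solution is
\begin{equation}
t_{bL}=\frac{3mn\pm2\sqrt{mn\,(m+9n-4)}}{m(4-m)},\qquad
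t_{cL}=\frac{3n+m\,t_{bL}}{2}.
\label{sol}
\end{equation}
Once $t_{bL}$ is known, Eq.~(\ref{ychi}) for $b_L$ gives $A$ in each sample. For any
other fermion whose rate is measured, including $b_R$ and $c_R$, Eq.~(\ref{ychi}) in the
two samples is then a non--singular linear system for $t(t-q)$ and $tq$. This
determines its $t$.

In the absence of vertex corrections $m=n=\frac12$, and the two roots are
$(t_{bL},t_{cL})=(1,1)$ and $(-\frac17,\frac57)$. For the second root,
Eq.~(\ref{tri}) and the Cauchy--Schwarz inequality would give
\begin{equation}
\sigma_{bL}\leq3\left(\tfrac1{49}+\tfrac{100}{441}\right)\sigma_\tau<0.75\,\sigma_\tau ,
\label{mirror}
\end{equation}
whereas $\sigma_{bL}$ exceeds $4\sigma_\tau$ on the $Z$ peak. The upper sign in
Eq.~(\ref{sol}) must therefore be taken for all couplings near those of the SM. The
solution is smooth there, so that experimental errors propagate linearly.

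Without polarization, two even and two odd samples give the slopes $m^\pm$ and
intercepts $n^\pm$ of the two lines (\ref{line}). By the same argument,
\begin{equation}
U_c^\pm=m^\pm U_b^\pm,\qquad 2T_c^\pm-m^\pm T_b^\pm=3n^\pm,
\label{unpol}
\end{equation}
which are four equations for the four heavy quark couplings. Suppose the data give the
SM values $m^\pm=n^\pm=\frac12$. The sum of the equations for the two signs reproduces
Eq.~(\ref{mn}). Their difference gives $t_{bR}=4t_{cR}$ and
$2t_{cR}(t_{cR}-\frac23)=t_{bR}(t_{bR}-\frac13)$, that is, $14\,t_{cR}^2=0$. Hence
$t_{bR}=t_{cR}=0$ and $\sigma_{bR}=\sigma_{\tau R}/3$. The second root now requires
$\sigma_b<1.1\,\sigma_\tau$ by Eq.~(\ref{mirror}), and is again excluded. Thus no
propagator can hide a deviation in any of the four couplings. Because of the double
root, however, the direction $t_{bR}=4t_{cR}$ is seen by Eq.~(\ref{unpol}) only at second
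order.

Suitable samples exist. At tree level, for an electron with $Z$ coupling $g_e$, the
amplitude is proportional to
\[
\frac{g_e\,(t/2-s_W^2\,q)}{s-M_Z^2+iM_Z\Gamma_Z}-\frac{s_W^2c_W^2\,q}{s},
\]
where $c_W^2=1-s_W^2$. It follows that
\begin{equation}
\frac DA=1-4s_W^2-\frac{4s_W^2c_W^2}{g_e}\left(1-\frac{M_Z^2}{s}\right).
\end{equation}
Any two distinct energies will therefore do, as will the two electron helicities at one
energy off the peak. For unpolarized even and odd samples, $1/g_e$ is replaced by
$(g_{eL}\pm g_{eR})/(g_{eL}^2\pm g_{eR}^2)$. This is non--zero in both cases, though small
in the even one.

\subsection{Completeness}
\label{comp}

Next we ask whether a single sample obeys any further constraint. In this subsection
we take the electron and $\tau$ couplings to be equal, and the radiation to be collinear
and helicity conserving. The beam spread, the radiation, and the flux factor then define
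one probability measure $\mu$ for the annihilation energy $s$. The angular distributions
in the pair rest frame are $(1\pm\cos\theta)^2$, so the sample is described by the cross
sections $\sigma_{h,f\chi}$ for electron helicity $h=L,R$.

{\it For given vertex parameters $t=t_{f\chi}$, a set of cross sections is produced by
some $\Delta(s)$ if and only if there are five real numbers such that, for all $f$ and
$\chi$,}
\begin{align}
\sigma_{L,f\chi}/N_f&=t^2x_1+2t(q_f-t)\,p_1+(q_f-t)^2x_2,\nonumber\\
\sigma_{R,f\chi}/N_f&=t^2x_2+2t(q_f-t)\,p_2+(q_f-t)^2x_3,\label{cone}
\end{align}
\[
x_1,x_2,x_3\geq0,\qquad p_1^2\leq x_1x_2,\qquad p_2^2\leq x_2x_3 .
\]

To prove this, use the charge vectors of $\tau_L$ and $\tau_R$ as a basis. The entries
$z_1=\Delta_{LL}$, $z_2=\Delta_{LR}=\Delta_{RL}$, and $z_3=\Delta_{RR}$ are then the leptonic
helicity amplitudes. The amplitudes for $f_\chi$ are $tz_1+(q_f-t)z_2$ for $h=L$ and
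$tz_2+(q_f-t)z_3$ for $h=R$. Squaring gives Eq.~(\ref{cone}) with
\[
x_k=\int|z_k|^2d\mu,\qquad p_k={\rm Re}\int z_k^*z_{k+1}\,d\mu ,
\]
and the conditions on $p_k$ are the Cauchy--Schwarz inequality. Conversely, given five
such numbers, choose angles with $p_k=\sqrt{x_kx_{k+1}}\cos\phi_k$. The constants
$z_1=\sqrt{x_1}e^{i\phi_1}$, $z_2=\sqrt{x_2}$, and $z_3=\sqrt{x_3}e^{i\phi_2}$ reproduce
them.

One might expect causality and positivity to give more, but they do not. Let $\mu$ have
a bounded continuous density with compact support in $s>0$. {\it Every set of cross
section ratios allowed by Eq.~(\ref{cone}) is a limit of ratios produced by propagators
of the form}
\begin{equation}
\Delta(s)=\Delta_0+\mbox{(photon pole)}+\int ds'\,\frac{\rho(s')}{s-s'+i0},
\label{spec}
\end{equation}
{\it with a real subtraction constant $\Delta_0$ and a positive semi--definite spectral
matrix $\rho$.}

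It is enough to treat $x_2>0$, since such points are dense. Let $\beta\geq0$ be a smooth
non--zero function of compact support, let $s_0$ be a point where the density of $\mu$ is
positive, and put
\[
H(u)=\int\frac{\beta(u')\,du'}{u-u'+i0},\qquad
H_\epsilon(s)=\frac{k}{\sqrt\epsilon}\,H\!\left(\frac{s-s_0}{\epsilon}\right).
\]
We have $|H(u)|\leq{\rm const}/(1+|u|)$. As $\epsilon\to0$, it follows that
$\int|H_\epsilon|\,d\mu=O(\sqrt\epsilon\,|\ln\epsilon|)$. By dominated convergence, the
constant $k>0$ can be chosen so that $\int|H_\epsilon|^2d\mu\to1$. Now take
\[
z_1=\frac{p_1}{\sqrt{x_2}}+r_1H_\epsilon,\qquad z_2=\sqrt{x_2},\qquad
z_3=\frac{p_2}{\sqrt{x_2}}+r_3H_\epsilon,
\]
with $r_1=(x_1-p_1^2/x_2)^{1/2}$ and $r_3=(x_3-p_2^2/x_2)^{1/2}$. The spectral matrix is a
non--negative multiple of ${\rm diag}(r_1,r_3)$, and the five integrals tend to the
required values. Finally, multiply this propagator by a large constant and add the photon
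pole. The pole is bounded on the support of $\mu$, so it drops out of the ratios. This
completes the proof.

In particular, the example (\ref{fake}), which multiplies $p_1$ and $p_2$ by $\cos\phi$,
cannot be dismissed on grounds of causality or positivity.

\subsection{Non--oblique Corrections in the Standard Model}
\label{sm}

Real SM corrections to the $Z$ vertices, such as the top quark loop in $Zb\bar b$, are
part of $t_{f\chi}$. Fermion masses and final state radiation multiply the squared vector
coupling, the squared axial coupling, and their product by known factors. If these can be
taken as constant over a sample, each inclusive cross section is still a known linear
combination of $A$, $C$, and $D$. The elimination then goes through with modified
coefficients. For massless quarks the non--singlet QCD correction only rescales $N_f$, by
one factor for even weights and by another for odd ones. The latter has no $O(\alpha_s)$
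term if the asymmetry is defined through the heavy flavor flux \cite{LM}.

Box diagrams, photon vertex form factors, and the absorptive parts and energy dependence
of the $Z$ vertices are not eliminated. They must be computed in the SM and subtracted.
The subtraction itself depends on $\Delta$, so it leaves a remainder of the order of a
non--oblique SM loop times the change in $\Delta$. Flavor dependent contact interactions
are not eliminated either, and they matter more off the peak than on it.

Apart from these terms, the four limitations of Section~1 have been removed. Indeed,
(1) the propagator may have any rank and any phases, (2) photon exchange and initial state
radiation are left in the data, (3) every energy can be used, and two energies with
polarized beams give the $b$ and $c$ couplings in closed form, and (4) by
Section~\ref{comp} no stronger test of a single sample is independent of the oblique
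corrections.

\section{Applications}

Consider the problem of Ref.~\cite{TGR}, in which only the $Zb\bar b$ vertex is corrected.
Here data at one energy suffice, because the light quarks serve as a reference. We work
in the setting of Section~\ref{comp}. Let $R_b=\sigma_b/\sigma_{\rm had}$ and
$R_\ell=\sigma_{\rm had}/\sigma_\ell$, let $A_{LR}$ be the left--right asymmetry of hadronic
events, and put $A_\ell=-P_\tau$ and $A_b=(\sigma_{bL}-\sigma_{bR})/\sigma_b$. Without vertex
corrections, the following combinations vanish for every $\Delta$ and at every energy with
five massless flavors:
\begin{align}
X_1&=4R_b+\frac{7+2A_\ell}{3R_\ell}-1,\nonumber\\
X_2&=\frac{16}{3}R_bA_{FB}^b+\frac{33A_\ell-8A_{FB}^\ell}{9R_\ell}-A_{LR},\label{X}\\
X_3&=1-A_b-\frac{1-A_\ell}{3R_bR_\ell}.\nonumber
\end{align}
The first follows from $\sigma_{\rm had}=3\sigma_b+2\sigma_c$ and Eq.~(\ref{even}). The third
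is the statement $\sigma_{bR}=\sigma_{\tau R}/3$. For the second, note that
\[
\sigma_fA_{LR}^f-\tfrac43\sigma_f^{FB}=2(\sigma_{L,fR}-\sigma_{R,fR})=2N_fq_f^2\,(x_2-x_3).
\]
We sum this over five quarks, for which $\sum N_fq_f^2=\frac{11}{3}$, and use the same
identity for leptons to eliminate $x_2-x_3$. Equation (\ref{odd}) gives
$\sum_q\sigma_q^{FB}=4\sigma_b^{FB}+3\sigma_\ell^{FB}$, and
$\sigma_{L,\tau R}=\sigma_{R,\tau L}$ gives $A_{LR}^\ell=A_\ell$. Together these yield $X_2=0$.

A change in the $b$ cross sections gives $X_1=3\,\delta\sigma_b/\sigma_{\rm had}$,
$X_2=[\frac{16}{3}\delta\sigma_b^{FB}-\delta(\sigma_bA_{LR}^b)]/\sigma_{\rm had}$, and
$X_3=2\,\delta\sigma_{bR}/\sigma_b$. We evaluate these to first order on the pole, with
$s_W^2=0.2315$, $g_\chi=g_{b\chi}$, and $G=g_L^2+g_R^2$:
\begin{align}
X_1&=6R_b\,(g_L\delta g_L+g_R\delta g_R)/G=-3.02\,\delta g_L+0.55\,\delta g_R,\nonumber\\
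X_2&=2A_\ell R_b\,(3g_L\delta g_L-5g_R\delta g_R)/G=-0.444\,\delta g_L-0.135\,\delta g_R,
\label{resp}\\
X_3&=4g_R\delta g_R/G=1.67\,\delta g_R.\nonumber
\end{align}
Pole dominance is used only for these slopes. To see the sensitivity that is available,
we insert the LEP and SLD results \cite{LEP}, with the updated $A_{FB}^b$ and the SM
predictions taken from Table~1 of Ref.~\cite{BFG}:
\begin{center}
\begin{tabular}{lll}
\hline
 & Experiment & SM\\
\hline
$R_b$ & $0.21629\pm0.00066$ & $0.21581$\\
$R_\ell$ & $20.767\pm0.025$ & $20.734$\\
$A_\ell$ & $0.1465\pm0.0033$ & $0.1470$\\
$A_{FB}^\ell$ & $0.0171\pm0.0010$ & $0.0162$\\
$A_{FB}^b$ & $0.0996\pm0.0016$ & $0.1032$\\
$A_{LR}$ & $0.1514\pm0.0022$ & $0.1470$\\
$A_b$ & $0.923\pm0.020$ & $0.935$\\
\hline
\end{tabular}
\end{center}
We evaluate Eq.~(\ref{X}) on both columns and take the difference, which removes the
non--oblique SM corrections. The result is
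\begin{equation}
(X_1,X_2,X_3)=(1.7\pm2.6,\;-8.5\pm3.0,\;12\pm20)\times10^{-3}.
\end{equation}
A least squares solution of Eq.~(\ref{resp}), with all correlations neglected, gives
\begin{equation}
\delta g_{bL}=0.0035\pm0.0018,\qquad \delta g_{bR}=0.022\pm0.009.
\end{equation}
The effective theory fit of Ref.~\cite{BFG}, which assumes a mass gap but also lets the
other vertices vary, finds $0.0031\pm0.0017$ and $0.0218\pm0.0088$. Our limits are thus no
tighter. The gain is that the assumptions on the propagator can be dropped at little cost
in precision.

These numbers are an illustration and not a reanalysis. The relations (\ref{X}) are linear
in the cross sections, and are obeyed by SM photon exchange and radiation, so removing
those effects from a common sample leaves them intact. The published pole values do not
come from a common sample, however, and $X_2$ in particular combines LEP with SLC. With this
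proviso, the familiar disagreement between $A_{LR}$ and $A_{FB}^b$ appears as a $2.9\sigma$
violation of $X_2=0$. No oblique correction, from light or heavy states, can remove it unless
it is weighted differently by the energy spectra of the two machines. This accords with the
need for flavor dependent couplings in the explanation by a vector boson near the $Z$ mass
proposed in Ref.~\cite{DKR}.

A strict application calls for measuring all flavors in the same runs, as could be done at a
Tera--$Z$ factory. The uncertainties in $\alpha(M_Z^2)$, $m_t$, and $\alpha_s$ are expected to
limit searches for new physics there \cite{GMSV}. Equation (\ref{line}) contains neither
$\alpha(M_Z^2)$ nor the $\rho$ parameter, and it does not require $M_Z$, $\Gamma_Z$, the beam
energy, or the luminosity. The dependence on $\alpha_s$, and on $m_t$ through the $Zb\bar b$
vertex, remains.

\begin{thebibliography}{99}

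\bibitem{STU}
M.~E.~Peskin and T.~Takeuchi,
Phys. Rev. Lett. 65 (1990) 964; Phys. Rev. D46 (1992) 381.

\bibitem{TLL}
T.~Takeuchi, O.~Lebedev, and W.~Loinaz,
{\it Constraining New Physics with Vertex Corrections}, arXiv preprint (June 2000).

\bibitem{TGR}
T.~Takeuchi, A.~K.~Grant, and J.~L.~Rosner, hep-ph/9409211.

\bibitem{CL}
M.~Cveti\v{c} and B.~W.~Lynn, Phys. Rev. D35 (1987) 51.

\bibitem{BDV}
F.~Boudjema, A.~Djouadi, and C.~Verzegnassi, Phys. Lett. B238 (1990) 423.

\bibitem{RV}
F.~M.~Renard and C.~Verzegnassi, hep-ph/9509216.

\bibitem{LRR}
A.~Leike, T.~Riemann, and J.~Rose, Phys. Lett. B273 (1991) 513.

\bibitem{BPRS}
R.~Barbieri, A.~Pomarol, R.~Rattazzi, and A.~Strumia, Nucl. Phys. B703 (2004) 127.

\bibitem{EFS}
A.~Efrati, A.~Falkowski, and Y.~Soreq, JHEP 07 (2015) 018.

\bibitem{BFG}
V.~Bres\'o-Pla, A.~Falkowski, and M.~Gonz\'alez-Alonso, arXiv:2103.12074.

\bibitem{GMSV}
A.~Greljo, V.~Maura, B.~A.~Stefanek, and A.~Valenti, arXiv:2612.04481.

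\bibitem{HPP}
K.~Harigaya, E.~Petrosky, and A.~Pierce, arXiv:2307.13045.

\bibitem{KL}
D.~C.~Kennedy and B.~W.~Lynn, Nucl. Phys. B322 (1989) 1.

\bibitem{King}
W.~H.~King, J. Opt. Soc. Am. 53 (1963) 638.

\bibitem{LM}
K.~Lee and I.~Moult, arXiv:2609.13366.

\bibitem{LEP}
The ALEPH, DELPHI, L3, OPAL, and SLD Collaborations {\it et al.},
Phys. Rept. 427 (2006) 257.

\bibitem{DKR}
R.~Derm\'{\i}\v{s}ek, S.-G.~Kim, and A.~Raval, Phys. Rev. D84 (2011) 035006.

\end{thebibliography}
\end{document}
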